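\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Fully Localized Rogue Waves with Arbitrary Cores in (2+1)-Dimensional Three-Wave Resonant Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rogue waves reported so far for the (2+1)-dimensional three-wave system on a constant background extend to infinity in space. We construct rogue waves that are localized in both space directions and in time. They exist on every constant background with three nonzero amplitudes and for all signs of the nonlinearity. They are smooth, can be arbitrarily high, and differ from the background by $O(R^{-2/3})$, where $R$ is the space-time distance from the origin. We then prove that every smooth solution on a box with edges along the three characteristic directions coincides there exactly with one of these waves. In the non-explosive cases, all three wave profiles at a given time can therefore be prescribed freely on any bounded region. The same results hold on backgrounds of lumps and dark solitons.
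\end{abstract}
\maketitle

\section{Introduction}
A resonant triad is the simplest way in which weakly nonlinear waves exchange energy, and it is met in fluids, optical media and plasmas \cite{KRB}. The envelope equations of a triad remain integrable in more than one space dimension \cite{AH,Zakharov,Kaup1980}. On the zero background they have large families of explicit solutions \cite{Kaup1981,Gilson}. Gram-type Darboux transformations of plane waves, and of general solutions, were given by Guil and Ma\~nas \cite{GM}.

The model rogue wave is Peregrine's solution of the nonlinear Schr\"odinger equation \cite{Peregrine,AAT}, which tends to a nonzero constant background in every direction of space-time. This property has been hard to reproduce in two space dimensions. In the Davey--Stewartson I equation, the fundamental rogue wave is an infinite line \cite{OY}. Spatially bounded rogue waves of that equation have been found on dark solitons \cite{RFH}, and as closed curves accompanied by persistent lumps \cite{YYcurves,YYbounded}. Waves localized in space and time are also known on the zero background for other equations \cite{Guo,Ustinov}.

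For three-wave interactions, rogue waves in one space dimension were obtained in \cite{Baronio,YY1d}. The (2+1)-dimensional system was treated by B.~Yang and J.~Yang \cite{YY}, who derived rational and semi-rational solutions of arbitrary order. Their rogue waves on a constant background consist of infinite lines. On a lump background they found a line interacting with the lump, and on dark solitons they found half-lines, or a lump that appears and then stays. Two questions remain. Does this system have a rogue wave that is localized in $x$, $y$ and $t$ on a nonzero background? If so, which shapes can it take?

In this article we answer both questions, for each of the three types of background in \cite{YY}. We give a Gram formula for fully localized rogue waves, and prove that they are regular and decay uniformly. We then show that their cores are restricted only by the equations themselves: every smooth solution on a characteristic box is exactly the restriction of one of them. In particular, every nonsingular pattern of \cite{YY} occurs inside a fully localized rogue wave, on as large a bounded region as one wishes.

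Several ingredients come from earlier work. The Gram formula is an instance of the transformation in \cite{GM}. Decaying solutions built from oscillatory eigenfunctions of Airy type are classical for the Kadomtsev--Petviashvili equation \cite{JT,Nakamura}. Our representation of local solutions is a finite-box version of the inverse scattering solution on the zero background \cite{Zakharov,Kaup1980}. The idea of realizing local solutions by global decaying ones appears, as an approximation theorem for the Schr\"odinger equation, in the work of Enciso and Peralta-Salas \cite{EPS}. To our knowledge, the localization and exact extension theorems below are new.

Sec.~II sets up the notation. Sec.~III states the results for a constant background, and Sec.~IV describes the heights, shapes and tails of the waves. Sec.~V treats lump and dark-soliton backgrounds. The proofs are in Sec.~VI, and Sec.~VII lists some open questions.

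\section{Preliminaries}
Whenever $j,k,l$ occur together, they are a cyclic permutation of $1,2,3$. The three-wave system is
\begin{equation}\label{3w}
(\partial_t+\mathbf V_j\cdot\nabla)q_j=\epsilon_j q_k^*q_l^*,\qquad j=1,2,3,
\end{equation}
where $\nabla=(\partial_x,\partial_y)$ and $\epsilon_j=\pm1$. As in \cite{YY}, $\mathbf V_3=0$ and the velocities $\mathbf V_1,\mathbf V_2$ are linearly independent. The system is called explosive when $\epsilon_1=\epsilon_2=\epsilon_3$. Its constant backgrounds are
\begin{equation}\label{bg}
q_{1,0}=\rho_1e^{\ii\vartheta_1},\qquad q_{2,0}=\rho_2e^{\ii\vartheta_2},\qquad q_{3,0}=\ii\rho_3e^{\ii\vartheta_3}.
\end{equation}
Here the $\rho_j$ are real and nonzero, and the $\vartheta_j$ are real linear functions of $(x,y,t)$ with
\begin{equation*}
\vartheta_1+\vartheta_2+\vartheta_3=0,\qquad (\partial_t+\mathbf V_j\cdot\nabla)\vartheta_j=-\gamma_j,\qquad \gamma_j=\epsilon_j\rho_k\rho_l/\rho_j .
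\end{equation*}
A \emph{fully localized rogue wave} is a smooth solution on $\mathbb R^3$ whose difference from the background is not identically zero and tends to zero as $R=(x^2+y^2+t^2)^{1/2}\to\infty$.

We use the characteristic coordinates $z=(z_1,z_2,z_3)$ of \cite{YY}, defined by
\begin{equation*}
(x,y,t)=\sum_{j=1}^3\frac{z_j}{\gamma_j}(\mathbf V_j,1),
\end{equation*}
and write $\partial_j=\partial/\partial z_j$. Note that $|z|$ is comparable to $R$. A \emph{characteristic box} is a set $B=\prod_j[z_j^0,z_j^0+d_j]$ with all $d_j>0$. In the physical variables it is any closed parallelepiped with edges parallel to the vectors $(\mathbf V_j,1)$.

The ratios $u_j=q_j/q_{j,0}$ satisfy $\ii\partial_ju_j+u_j=u_k^*u_l^*$. Put
\begin{equation}\label{beta}
\chi_j=\tfrac12(z_k-z_l),\qquad \beta_{kl}=-\ii e^{\ii(\chi_k-\chi_l)}u_j,\qquad \beta_{lk}=\beta_{kl}^* .
\end{equation}
Since $\partial_j(\chi_k-\chi_l)=-1$, the system (\ref{3w}) is equivalent to
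\begin{equation}\label{D}
\partial_j\beta_{kl}=\beta_{kj}\beta_{jl}.
\end{equation}
We write $\beta^0$ for the solution with $u_1=u_2=u_3=1$.

Let $X$ be $\mathbb C^N$ or a separable Hilbert space. A \emph{row} is a bounded linear functional on $X$, and $\dagger$ denotes the adjoint. An \emph{eigenfunction} of $\beta$ is a triple $\psi=(\psi_1,\psi_2,\psi_3)$ of smooth row-valued functions with
\begin{equation}\label{lax}
\partial_j\psi_i=\beta_{ij}\psi_j,\qquad i\ne j .
\end{equation}
For a real parameter $\varphi$, define
\begin{equation}\label{ej}
c_j=\frac1{\sin(\varphi-2\pi j/3)},\quad \mu_j=\cot(\varphi-2\pi j/3),\quad
\theta(z,\varphi)=\frac{\sqrt3}2\sum_{j=1}^3\mu_jz_j,\quad e_j=c_je^{\ii\chi_j-\ii\theta}.
\end{equation}
The addition formula for the sine gives $(\sqrt3\mu_k-1)c_j=2c_k$ and $(\sqrt3\mu_l+1)c_j=-2c_l$. These identities say that $(e_1,e_2,e_3)$ is a scalar eigenfunction of $\beta^0$.

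A \emph{density} is a smooth row-valued function $f(\varphi)$ on $[0,\pi]$ that vanishes with all its derivatives at $0,\pi/3,2\pi/3,\pi$. These points are the poles of the $c_j$. With $\nu=(\sqrt3/(4\pi))^{1/2}$ and $\one=(1,1,1)$, we associate to a density the quantities
\begin{equation}\label{psi}
\psi_j(z)=\nu\int_0^\pi e_j(z,\varphi)f(\varphi)\,d\varphi,\qquad M=\int_0^\pi f^\dagger f\,d\varphi,
\end{equation}
\begin{equation}\label{Omega}
\Omega(z)=\int_{-\infty}^0\sum_{j=1}^3(\psi_j^\dagger\psi_j)(z+s\one)\,ds .
\end{equation}
A bounded Hermitian operator $\Lambda$ on $X$ is \emph{admissible} for $f$ if there are $\eta>0$ and an orthogonal decomposition $X=X_+\oplus X_-$ such that
\begin{equation}\label{adm}
v^\dagger\Lambda v\ge\eta\|v\|^2\quad(v\in X_+),\qquad v^\dagger(\Lambda+M)v\le-\eta\|v\|^2\quad(v\in X_-).
\end{equation}
Either summand may be zero. For example, a positive definite matrix is admissible for every density on $\mathbb C^N$.

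\section{Localized rogue waves on a constant background}
The first theorem gives the solutions, and the second determines what they can look like locally.

\begin{quote}
\textbf{Theorem 1.} Let $f$ be a density and let $\Lambda$ be admissible. Then
\begin{equation}\label{sol}
q_j=q_{j,0}\left[1-\ii e^{\ii(\chi_l-\chi_k)}\,\psi_k(\Lambda+\Omega)^{-1}\psi_l^\dagger\right],\qquad j=1,2,3,
\end{equation}
is a smooth solution of (\ref{3w}) on all of $\mathbb R^3$, and
\begin{equation}\label{decay}
|q_j-q_{j,0}|\le\mathrm{const}\cdot(1+R)^{-2/3}.
\end{equation}
\end{quote}

When $X=\mathbb C^N$, the solution is a ratio of $N\times N$ determinants,
\begin{equation*}
q_j=q_{j,0}\,\frac{\det\big(\Lambda+\Omega-\ii e^{\ii(\chi_l-\chi_k)}\psi_l^\dagger\psi_k\big)}{\det(\Lambda+\Omega)} .
\end{equation*}
It contains $N$ free functions of one variable. No relation between these functions and the velocities, amplitudes or signs is needed. In \cite{YY}, by contrast, a rogue wave requires spectral parameters on an algebraic curve that depends on the $\gamma_j$.

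\begin{quote}
\textbf{Theorem 2.} Fix any constant background (\ref{bg}) and any characteristic box $B$. For every smooth solution $\tilde q$ of (\ref{3w}) on $B$, there are a density $f$ with $X=\ell^2$ and an admissible $\Lambda$ such that the solution (\ref{sol}) equals $\tilde q$ at every point of $B$.
\end{quote}

There is no smallness or analyticity assumption, and $\tilde q$ need not be related to the chosen background in any way.

\section{Dynamics of localized rogue waves on a constant background}

\subsection{Fundamental rogue waves}
Take $N=1$, $\Lambda>0$, $\sigma>0$ and
\begin{equation}\label{gauss}
f(\varphi)=\frac{\sqrt3\,\nu\,(4\pi\sigma^2)^{1/4}}{\sin3\varphi}\exp\left(-\frac{27}8\sigma^2\cot^23\varphi\right).
\end{equation}
We have $\sum_jc_j=3/\sin3\varphi$ and $\theta(\one,\varphi)=\frac{3\sqrt3}2\cot3\varphi$. The inversion formula (\ref{inv}) below then shows that (\ref{gauss}) is the density for which
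\begin{equation*}
\psi_j(s\one)=(3\sqrt\pi\,\sigma)^{-1/2}e^{-s^2/(2\sigma^2)},\qquad j=1,2,3 .
\end{equation*}
On the line $z=s\one$ all $\chi_j$ vanish, so
\begin{equation}
\frac{q_j}{q_{j,0}}=1-\frac{2\ii\,e^{-s^2/\sigma^2}}{3\sqrt\pi\,\sigma\,[1+2\Lambda+\mathrm{erf}(s/\sigma)]} .
\end{equation}
At $x=y=t=0$, the three waves are amplified by the common factor
\begin{equation}
\frac{|q_j|}{|\rho_j|}=\left[1+\frac4{9\pi\sigma^2(1+2\Lambda)^2}\right]^{1/2}.
\end{equation}
This factor takes every value in $(1,\infty)$ as $\sigma$ varies. Thus the lowest-order solutions already reach any height, while by (\ref{decay}) they return to the background uniformly in space as $t\to\pm\infty$.

\subsection{Rogue waves of prescribed shape}
Every bounded set lies in a characteristic box. By Theorem 2, any globally smooth solution can therefore be localized without changing it on a given bounded region of space-time. This applies to the single, intersecting and parallel line rogue waves of \cite{YY}. One can also prescribe a shape directly.

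\begin{quote}
\textbf{Corollary.} Fix a background (\ref{bg}) and a bounded region of the plane, and let $Q_1,Q_2,Q_3$ be smooth complex functions of $(x,y)$. Suppose that either (a) the system is not explosive, or (b) two of the $Q_j$ vanish identically. Then one of the solutions in Theorem 1 satisfies $q_j(x,y,0)=Q_j(x,y)$ on that region for $j=1,2,3$.
\end{quote}

Hence, for all signs, the crests of one component can form rings, spirals or any other smooth bounded pattern.

In the explosive case, some restriction such as (b) is necessary. If all $\epsilon_j=\epsilon$ and $Q_j=\epsilon H$ with $H>0$ on a large enough disc, then $q_j=\epsilon H/(1-Ht)$ in the domain of determinacy. No globally smooth solution has these data.

\subsection{Far field}
The exponent in (\ref{decay}) cannot be improved for this family. Choose $\varphi_0$ away from the poles and $\bar z\ne0$ such that $\partial_\varphi\theta=\partial_\varphi^2\theta=0$ at $(\bar z,\varphi_0)$. These are two linear conditions on $\bar z$. By (\ref{lower}) below, $\partial_\varphi^3\theta\neq0$ there.

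Take $N=1$, $\Lambda>0$, and a density supported close to $\varphi_0$ with $f(\varphi_0)\ne0$. Stationary phase at a cubic critical point \cite[Ch.~VIII]{Stein} shows that $s^{1/3}|\psi_j(s\bar z)|$ has a positive limit as $s\to\infty$. Since $0\le\Omega\le M$, the difference $|q_j-q_{j,0}|$ is comparable to $R^{-2/3}$ along this ray.

\section{Localized rogue waves on a non-constant background}
We first write the solutions of \cite{YY} in our notation. Substitution in (\ref{lax}) shows that
\begin{equation}\label{E}
E_j(z,\zeta)=\kappa_j\exp\left[\ii\chi_j-\frac{\ii}2(z_1-z_2-z_3)+\frac{z_1}\zeta+\frac{z_2}{\zeta+\ii}+\zeta z_3\right],\qquad
(\kappa_1,\kappa_2,\kappa_3)=\left(\frac{\ii}\zeta,\frac{-\ii}{\zeta+\ii},1\right),
\end{equation}
is an eigenfunction of $\beta^0$. It equals $e_j/c_3$ when $\zeta=-\ii(1+\sqrt3\cot\varphi)/2$. So Theorem 1 superposes purely imaginary spectral parameters, which are the ones excluded in \cite{YY}.

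Choose $p_1,\dots,p_n$ with positive real parts. Let $Y^{(m)}$ be a finite linear combination of $E$ and its $\zeta$-derivatives at $\zeta=p_m^*$, and assume that $Y^{(1)},\dots,Y^{(n)}$ are linearly independent. Form the rows $Y_j=(Y_j^{(1)},\dots,Y_j^{(n)})$. Given a density, let
\begin{equation*}
W=\begin{pmatrix}W_{YY}&W_{Y\psi}\\ W_{\psi Y}&\Omega\end{pmatrix}
\end{equation*}
be the integral (\ref{Omega}) for the longer rows $(Y_j,\psi_j)$. Finally, let $\Pi\ge0$ be a constant Hermitian $n\times n$ matrix. Our background is
\begin{equation}\label{qb}
q_j^{\,\mathrm b}=q_{j,0}\left[1-\ii e^{\ii(\chi_l-\chi_k)}Y_kD^{-1}Y_l^\dagger\right],\qquad D=\Pi+W_{YY}.
\end{equation}

With the differential operators used in \cite{YY}, $D$ is the matrix $(m^{(0,0)}_{i,j})$ of that paper, and $\Pi=(\pi_{i,j})$. Its other three matrices are the rank-one modifications $D-\ii e^{\ii(\chi_l-\chi_k)}Y_l^\dagger Y_k$. Thus (\ref{qb}) covers the solutions of \cite{YY} with $\Re p_m>0$, $(\pi_{i,j})\ge0$ and independent $Y^{(m)}$. Multi-lumps have $\Pi=0$, and multi-dark solitons have $\Pi>0$ and no $\zeta$-derivatives.

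\begin{quote}
\textbf{Theorem 3.} The background (\ref{qb}) is a smooth solution of (\ref{3w}) on $\mathbb R^3$, and the following statements hold.

(a) Let $f$ be a density and let $\Lambda$ be admissible. In (\ref{sol}), replace $\psi_j$ by $(Y_j,\psi_j)$ and $\Lambda+\Omega$ by $(\Pi\oplus\Lambda)+W$. The result is a smooth solution of (\ref{3w}) on $\mathbb R^3$, and
\begin{equation*}
|q_j-q_j^{\,\mathrm b}|\le\mathrm{const}\cdot(1+R)^{-2/3}.
\end{equation*}

(b) Every smooth solution of (\ref{3w}) on a characteristic box is the restriction of one of the solutions in (a).
\end{quote}

By (a), the lumps and dark solitons are left with no shift in position or phase after the rogue event. By (b), the Corollary also holds on these backgrounds.

\section{Proofs of Theorems 1--3}
The symbol $\lesssim$ denotes an inequality up to a constant factor independent of $z$.

\subsection{Proof of Theorem 1}
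For any eigenfunction, (\ref{lax}) gives
\begin{equation}\label{closed}
\partial_j(\psi_i^\dagger\psi_i)=\beta_{ji}\psi_j^\dagger\psi_i+\beta_{ij}\psi_i^\dagger\psi_j=\partial_i(\psi_j^\dagger\psi_j),\qquad i\neq j.
\end{equation}
Hence there is a Hermitian operator function $\Omega$ with $\partial_j\Omega=\psi_j^\dagger\psi_j$ for all $j$, unique up to a constant. We call any such function a \emph{potential}. It is nondecreasing in each $z_j$.

A \emph{positive line} is a line $z^0+sd$ with all $d_j>0$. The \emph{line data} of $\psi$ are the operators $b(s):X\to\mathbb C^3$ with rows $b_j(s)=\sqrt{d_j}\,\psi_j(z^0+sd)$. Along the line, $d\Omega/ds=b^\dagger b$. This gives a uniqueness property:

\medskip
\noindent (U) \emph{If $b=0$ on $[0,1]$, then $\psi=0$ on the box with opposite corners $z^0$ and $z^0+d$.}
\medskip

\noindent Indeed, $\Omega$ takes the same value at these two corners, so by monotonicity it is constant on the box.

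The first lemma is the binary Darboux transformation \cite{GM} with its usual composition rule. We verify it in the operator form that we need.

\begin{quote}
\textbf{Lemma 1.} Let $\beta$ solve (\ref{D}), and let $\psi$ be an eigenfunction with potential $\Omega$.

(a) Let $G=\Omega^{-1}$, or $G=(I+C\Omega)^{-1}C$ with $C$ constant, bounded and Hermitian. Where the inverse exists, $\tilde\beta_{ij}=\beta_{ij}-\psi_iG\psi_j^\dagger$ solves (\ref{D}) and has the eigenfunction $\psi G$.

(b) In the second case, put $U=(I+C\Omega)^{-1}$. Then $\tilde\psi=\psi U$ is an eigenfunction of $\tilde\beta$ with potential $\tilde\Omega=\Omega U$. Let $C_1$ be bounded and Hermitian, with $I+(C+C_1)\Omega$ invertible. Then $I+C_1\tilde\Omega$ is invertible, and the transform of $\tilde\beta$ by $(\tilde\psi,\tilde\Omega,C_1)$ equals the transform of $\beta$ by $(\psi,\Omega,C+C_1)$.

(c) If, in the second case, $\Omega$ is of trace class, then $\tau=\det(I+C\Omega)$ is real and $\partial_i\partial_j\ln|\tau|=|\beta_{ij}|^2-|\tilde\beta_{ij}|^2$ for $i\ne j$.
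\end{quote}

\emph{Proof.} In both cases $G$ is Hermitian and $\partial_jG=-G\psi_j^\dagger\psi_jG$. With $\Gamma_{ij}=\psi_iG\psi_j^\dagger$, we get
\begin{equation*}
\partial_j\Gamma_{kl}=\beta_{kj}\Gamma_{jl}+\Gamma_{kj}\beta_{jl}-\Gamma_{kj}\Gamma_{jl},\qquad
\partial_j(\psi_iG)=(\beta_{ij}-\Gamma_{ij})\psi_jG\quad(i\ne j).
\end{equation*}
This proves (a).

Next, $\partial_jU=-G\psi_j^\dagger\psi_jU$ and $I-\Omega G=U^\dagger$. These give $\partial_j\tilde\psi_i=\tilde\beta_{ij}\tilde\psi_j$ and $\partial_j\tilde\Omega=\tilde\psi_j^\dagger\tilde\psi_j$. The identity $I+(C+C_1)\Omega=(I+C_1\tilde\Omega)U^{-1}$ implies
\begin{equation*}
[I+(C+C_1)\Omega]^{-1}(C+C_1)=G+U(I+C_1\tilde\Omega)^{-1}C_1U^\dagger,
\end{equation*}
which proves (b).

Finally, $\tau^*=\det(I+\Omega C)=\tau$ and $\partial_j\ln|\tau|=\Gamma_{jj}$. Since $\partial_i\Gamma_{jj}=\beta_{ji}\Gamma_{ij}+\Gamma_{ji}\beta_{ij}-|\Gamma_{ij}|^2$, part (c) follows. $\square$

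\begin{quote}
\textbf{Lemma 2.} Fix a positive line. The map from a density $f$ to the line data $b$ of the eigenfunction (\ref{psi}) is a bijection onto the Schwartz functions of $s$ with values in the bounded operators $X\to\mathbb C^3$. Moreover, $\int_{\mathbb R}b^\dagger b\,ds=M$.
\end{quote}

\emph{Proof.} Put $\xi(\varphi)=\theta(d,\varphi)$, and let $\mathbf c(\varphi)$ be the real column with entries $\sqrt{d_j}\,c_j$. The formula for a difference of cotangents gives
\begin{equation*}
\xi(\varphi)-\xi(\varphi')=\frac{\sqrt3}2\sin(\varphi'-\varphi)\,\mathbf c(\varphi)^{T}\mathbf c(\varphi'),\qquad \frac{d\xi}{d\varphi}=-\frac{\sqrt3}2|\mathbf c|^2 .
\end{equation*}
So $\xi$ maps each of the three intervals between consecutive poles diffeomorphically onto $\mathbb R$. If $\varphi_1,\varphi_2,\varphi_3$ are the preimages of a value $\xi$, the vectors $\mathbf c(\varphi_m)$ form an orthogonal basis of $\mathbb C^3$.

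Define $\hat b_j(\xi)=\int_{\mathbb R}e^{\ii s\xi-\ii\chi_j(z^0+sd)}b_j(s)\,ds$. Changing the variable to $\xi$ in (\ref{psi}), and using $4\pi\nu/\sqrt3=1/\nu$, we obtain
\begin{equation}\label{fwd}
\hat b(\xi)=\frac1\nu\sum_{m=1}^3\left.\frac{\mathbf c}{|\mathbf c|^2}\,e^{-\ii\theta(z^0,\varphi)}f\,\right|_{\varphi=\varphi_m(\xi)} .
\end{equation}
By orthogonality, this is equivalent to
\begin{equation}\label{inv}
f(\varphi)=\nu\,e^{\ii\theta(z^0,\varphi)}\,\mathbf c(\varphi)^T\,\hat b(\xi(\varphi)).
\end{equation}
The function $\xi$ has a simple pole at each end of the three intervals. The factors $\mathbf c$, $\mathbf c/|\mathbf c|^2$, $e^{\pm\ii\theta}$ and their derivatives grow at most like powers of $|\xi|$ there. Hence $f$ is a density exactly when $\hat b$ is a Schwartz function. Plancherel's theorem and (\ref{fwd}) give
\begin{equation*}
\int b^\dagger b\,ds=\frac1{2\pi\nu^2}\int\sum_{m}\left.\frac{f^\dagger f}{|\mathbf c|^2}\right|_{\varphi_m(\xi)}d\xi=\frac{\sqrt3}{4\pi\nu^2}\int_0^\pi f^\dagger f\,d\varphi=M.\qquad\square
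\end{equation*}

\begin{quote}
\textbf{Lemma 3.} For every density, $\|\psi_j(z)\|\lesssim(1+|z|)^{-1/3}$.
\end{quote}

\emph{Proof.} Let primes denote $\varphi$-derivatives, and put $m_r=\sum_jz_jc_j^2\mu_j^r$. Then
\begin{equation*}
\theta'=-\tfrac{\sqrt3}2m_0,\qquad\theta''=\sqrt3\,m_1,\qquad\theta'''=-\sqrt3\,(m_0+3m_2),
\end{equation*}
and
\begin{equation*}
z_jc_j^2(\mu_j-\mu_k)(\mu_j-\mu_l)=m_2-(\mu_k+\mu_l)m_1+\mu_k\mu_lm_0 .
\end{equation*}
We have $|\mu_j-\mu_k|=\frac{\sqrt3}2|c_jc_k|$, $|\mu_j|\le|c_j|$ and $|c_j|\ge1$. Dividing the last identity by $|c_kc_l|$ gives $\frac34|z_j|\le|m_2|+2|m_1|+|m_0|$. So there is an absolute constant $\alpha>0$ such that, away from the poles,
\begin{equation}\label{lower}
\max\left(|\theta'|,|\theta''|,|\theta'''|\right)\ge2\alpha|z| .
\end{equation}

Let $|z|\ge1$. The three derivatives are rational functions of $\cot\varphi$ of bounded degree. Cut $[0,\pi]$ at the poles and at the isolated solutions of $\theta''=0$ and $\theta^{(r)}=\pm\alpha|z|$, $r=1,2,3$. The number of pieces is bounded independently of $z$. On each piece $\theta'$ is monotone, and by (\ref{lower}) one of the inequalities $|\theta^{(r)}|\ge\alpha|z|$ holds throughout.

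Van der Corput's lemma \cite[Ch.~VIII, Prop.~2]{Stein} states that if $|\theta^{(r)}|\ge\lambda$ on an interval, with $\theta'$ monotone when $r=1$, then the integral of $e^{-\ii\theta}$ over that interval is at most $\lambda^{-1/r}$ in modulus, up to a factor depending only on $r$. Therefore $|\int_0^\varphi e^{-\ii\theta}|\lesssim|z|^{-1/3}$ uniformly in $\varphi$. Integration by parts in (\ref{psi}) gives
\begin{equation*}
\|\psi_j\|\lesssim|z|^{-1/3}\int_0^\pi\|(c_jf)'\|\,d\varphi .
\end{equation*}
For $|z|\le1$ it suffices that $c_jf$ is bounded. $\square$

\medskip
We can now prove the theorem. For a positive direction $d$, let
\begin{equation*}
\Omega_d(z)=\int_{-\infty}^0\sum_jd_j(\psi_j^\dagger\psi_j)(z+sd)\,ds .
\end{equation*}
By (\ref{fwd}), the integrand and its $z$-derivatives decrease rapidly in $s$, locally uniformly in $z$. Using (\ref{closed}),
\begin{equation*}
\partial_i\Omega_d=\int_{-\infty}^0\frac{d}{ds}(\psi_i^\dagger\psi_i)(z+sd)\,ds=\psi_i^\dagger\psi_i .
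\end{equation*}
Thus each $\Omega_d$ is a potential. Each is nonnegative and tends to zero along a ray, so the constant difference of any two of them is both nonnegative and nonpositive. Hence they all equal (\ref{Omega}). On every positive line we therefore have, by Lemma 2,
\begin{equation}\label{mass}
\Omega(z^0+sd)=\int_{-\infty}^sb^\dagger b\,ds',\qquad 0\le\Omega\le M .
\end{equation}

Let $J=\pm I$ on $X_\pm$, and write $v=v_++v_-$. The cross terms in $v^\dagger J(\Lambda+\Omega)v$ have a purely imaginary sum. By (\ref{adm}) and $0\le\Omega\le M$,
\begin{equation}\label{coer}
\Re\,[v^\dagger J(\Lambda+\Omega)v]=v_+^\dagger(\Lambda+\Omega)v_+-v_-^\dagger(\Lambda+\Omega)v_-\ge\eta\|v\|^2 .
\end{equation}
Since $\Lambda+\Omega$ is Hermitian, it is invertible, and $\|(\Lambda+\Omega)^{-1}\|\le1/\eta$ for all $z$. Apply Lemma 1(a) to $\beta^0$ with the potential $\Lambda+\Omega$. Through (\ref{beta}), the resulting global solution is (\ref{sol}). Lemma 3 gives (\ref{decay}), and Theorem 1 is proved.

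\subsection{Proof of Theorem 2}
We show that any two solutions on a box are related by a transformation of the type in Lemma 1. We then extend the data of that transformation beyond the box while keeping it nonsingular.

\begin{quote}
\textbf{Lemma 4.} Let $\beta$ and $\beta'$ be smooth solutions of (\ref{D}) on $B=\prod_j[z_j^0,z_j^0+d_j]$. There are an eigenfunction $\psi$ of $\beta'$ on $B$, with $X=\ell^2$, and a bounded Hermitian $C$ with the following properties. If $\Omega$ is the potential that vanishes at $z^0$, then $I+C\Omega$ is invertible on $B$, and
\begin{equation*}
\beta_{ij}=\beta'_{ij}-\psi_i(I+C\Omega)^{-1}C\psi_j^\dagger .
\end{equation*}
\end{quote}

\emph{Proof.} The system (\ref{D}) is translation invariant, so we take $z^0=0$.

\emph{Step 1: a transform on the faces.} Let $w(r,s)$ be smooth on a rectangle with lowest corner $(0,0)$. For each $r_0$, consider the linear Goursat problem
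\begin{equation}\label{goursat}
\Phi_1(r,s)=\int_0^s(w\Phi_2)(r,s')\,ds',\qquad
\Phi_2(r,s)=-w^*(r_0,s)-\int_r^{r_0}(w^*\Phi_1)(r',s)\,dr' .
\end{equation}
This Volterra system has a unique solution, which is smooth in $(r,s,r_0)$. Define the smooth function
\begin{equation}\label{Rw}
(\mathcal Rw)(r_0,s)=\Phi_2^*(0,s)=-w(r_0,s)-\int_0^{r_0}(w\Phi_1^*)(r,s)\,dr .
\end{equation}
Its value at $(r_0,s)$ depends only on the restriction of $w$ to $[0,r_0]\times[0,s]$.

The map $\mathcal R$ is injective on each such rectangle. To see this, take two functions with the same transform, and let $\Delta$ denote the differences of corresponding quantities. Measure $\Delta w$ by the supremum of $e^{-\lambda(r+s)}|\Delta w|$. Measure $\Delta\Phi_i$ by the supremum of $e^{-\lambda(r_0+s)}|\Delta\Phi_i|$ over all $(r,s,r_0)$ with $r\le r_0$. Then (\ref{goursat}) and (\ref{Rw}) give
\begin{equation*}
\|\Delta\Phi_1\|\lesssim\lambda^{-1}(\|\Delta w\|+\|\Delta\Phi_2\|),\qquad
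\|\Delta\Phi_2\|\lesssim\|\Delta w\|+\|\Delta\Phi_1\|,\qquad
\|\Delta w\|\lesssim\lambda^{-1}\|\Delta w\|+\|\Delta\Phi_1\|,
\end{equation*}
with constants independent of $\lambda\ge1$. For large $\lambda$ these inequalities force $\Delta w=0$.

\emph{Step 2: a common factorization.} For $i<j$, restrict $\beta_{ij}$ to the face of $B$ spanned by the $z_i$ and $z_j$ axes, and let $K_{ij}$ be its transform under $\mathcal R$. Put $K_{ii}=0$ and $K_{ji}(s,r)=K_{ij}^*(r,s)$. Define $K'$ from $\beta'$ in the same way.

Extend these kernels, keeping their symmetry and zero diagonal, to smooth functions with a period $L>\max_jd_j$ in both variables. Write
\begin{equation*}
K_{ij}(r,s)=\sum_{m,m'\in\mathbb Z}\hat K_{ij}(m,m')\,e^{2\pi\ii(mr-m's)/L},
\end{equation*}
and similarly for $K'$. Define $\omega_m>0$ by
\begin{equation*}
\omega_m^4=e^{-|m|}+\sup_{i,j,m'}\left(|\hat K_{ij}(m,m')|+|\hat K'_{ij}(m,m')|\right).
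\end{equation*}
These weights decrease faster than any power of $|m|$. By symmetry, both sets of Fourier coefficients are bounded by $\omega_m^2\omega_{m'}^2$. On $\ell^2(\{1,2,3\}\times\mathbb Z)$, set
\begin{equation*}
a_j(r)v=\sum_m\omega_me^{2\pi\ii mr/L}v_{j,m},\qquad F_{(i,m),(j,m')}=\frac{\hat K_{ij}(m,m')}{\omega_m\omega_{m'}},
\end{equation*}
and define $F'$ from $K'$ likewise. The rows $a_j$ are smooth, the operators $F,F'$ are Hermitian and Hilbert--Schmidt, and
\begin{equation*}
K_{ij}(r,s)=a_i(r)Fa_j(s)^\dagger,\qquad K'_{ij}(r,s)=a_i(r)F'a_j(s)^\dagger .
\end{equation*}

\emph{Step 3: recovery of $\beta$.} The rows $a_j(z_j)$ form an eigenfunction of the zero solution, with the trace-class potential $A(z)=\sum_j\int_0^{z_j}a_j^\dagger a_j\,dr$. Put $\tau=\det(I+FA)$, so that $\tau(0)=1$. Suppose that $\tau\ne0$ on the scaled box $\varrho B$, where $0<\varrho\le1$. There we set
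\begin{equation*}
G=(I+FA)^{-1}F,\qquad\tilde\beta_{ij}=-a_i(z_i)\,G\,a_j(z_j)^\dagger .
\end{equation*}
By Lemma 1(a), $\tilde\beta$ solves (\ref{D}). On the $z_j$ axis, $K_{jj}=0$ implies $AFa_j(r)^\dagger=0$ for all $r$, and hence $(FA)^2=0$. Therefore
\begin{equation}\label{axis}
Ga_j(r)^\dagger=Fa_j(r)^\dagger,\qquad a_j(r)G=a_j(r)F,\qquad\tau=1\qquad\text{on the $z_j$ axis.}
\end{equation}

By Lemma 1(a), $\Phi_i=a_i(z_i)G(z)a_1(r_0)^\dagger$ is a scalar eigenfunction of $\tilde\beta$. Consider it on the face $z=(r,s,0)$. By (\ref{axis}) and the definition of $\tilde\beta$,
\begin{equation*}
\Phi_1(r,0)=K_{11}(r,r_0)=0,\qquad\Phi_2(r_0,s)=-\tilde\beta_{12}^*(r_0,s,0),\qquad\Phi_2(0,s)=K_{12}^*(r_0,s).
\end{equation*}
The first two relations show that $(\Phi_1,\Phi_2)$ solves (\ref{goursat}) with $w=\tilde\beta_{12}$. The third says that $\mathcal R\tilde\beta_{12}=K_{12}=\mathcal R\beta_{12}$. By Step 1, $\tilde\beta_{12}=\beta_{12}$ on this face of $\varrho B$. The other two faces are treated in the same way.

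Both $\beta$ and $\tilde\beta$ thus satisfy
\begin{equation*}
\beta_{kl}=\beta_{kl}|_{z_j=0}+\int_0^{z_j}\beta_{kj}\beta_{jl}\,dz_j
\end{equation*}
with the same face values. In the supremum norm with weight $e^{-\lambda(z_1+z_2+z_3)}$, we get $\|\tilde\beta-\beta\|\lesssim\lambda^{-1}\|\tilde\beta-\beta\|$. So $\tilde\beta=\beta$ on $\varrho B$.

Lemma 1(c) now gives $\partial_i\partial_j\ln\tau=-|\beta_{ij}|^2$ on $\varrho B$, and $\ln\tau=0$ on the axes. Integrate over rectangles in the faces $z_1=0$ and $z_2=0$, and then over a rectangle at fixed $z_3$. This yields
\begin{equation*}
\ln\tau\ge-3\,\max_jd_j^2\;\max_{i\ne j}\,\max_B|\beta_{ij}|^2\qquad\text{on }\varrho B .
\end{equation*}
The bound is independent of $\varrho$. So the set of $\varrho\in(0,1]$ for which $\tau\ne0$ on $\varrho B$ is closed in $(0,1]$. It is also open and nonempty. It follows that $I+FA$ is invertible on $B$, and that $\beta$ is the transform of zero by $(a,A,F)$.

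\emph{Step 4: composition.} In the same way, $\beta'$ is the transform of zero by $(a,A,F')$. Lemma 1(b) gives the claim, with
\begin{equation*}
\psi=a(I+F'A)^{-1},\qquad\Omega=A(I+F'A)^{-1},\qquad C=F-F' .\qquad\square
\end{equation*}

\begin{quote}
\textbf{Lemma 5.} In Lemma 4 one may take $X=X_+\oplus X_-$ and $C=J$, where $J=\pm I$ on $X_\pm$, so that
\begin{equation}\label{local}
\beta_{ij}=\beta'_{ij}-\psi_i(J+\Omega)^{-1}\psi_j^\dagger\qquad\text{on }B.
\end{equation}
One may also require that $v^\dagger\Omega(z^0+d)v\le(1-2\eta)\|v\|^2$ for all $v\in X_-$ and some $\eta\in(0,\frac12)$.
\end{quote}

\emph{Proof.} Start with the data of Lemma 4, and note that $\Omega\ge0$ on $B$. Since $I+C\Omega$ is invertible, so is the Hermitian operator $I+\Omega^{1/2}C\Omega^{1/2}$. It is norm continuous on $B$ and equals $I$ at $z^0$, so it is positive definite at $z^0+d$.

Put $S=\Omega(z^0+d)+\delta I$. For small positive $\delta$ and $\eta$, we have $I+S^{1/2}CS^{1/2}\ge2\eta I$. Then
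\begin{equation*}
C_-=(1-2\eta)S^{-1},\qquad C_+=C+C_-
\end{equation*}
are nonnegative. The operator $T=(C_+^{1/2},C_-^{1/2}):X\oplus X\to X$ satisfies $TJT^\dagger=C$. Consequently $J+T^\dagger\Omega T$ is invertible, and
\begin{equation*}
T(J+T^\dagger\Omega T)^{-1}T^\dagger=(I+C\Omega)^{-1}C .
\end{equation*}
Replace $(\psi,\Omega)$ by $(\psi T,T^\dagger\Omega T)$. The last claim follows from $C_-^{1/2}SC_-^{1/2}=(1-2\eta)I$. $\square$

\medskip
To prove Theorem 2, let $\beta$ correspond to $\tilde q$ through (\ref{beta}), and apply Lemma 5 with $\beta'=\beta^0$. Write $\psi^{B},\Omega^{B}$ for the resulting data on $B$, and let $b(s)$, $0\le s\le1$, be the line data on the diagonal $z^0+sd$.

Extend $b$ smoothly to $\mathbb R$. Multiply it by a compactly supported cutoff that equals $1$ on $[0,1]$ and falls to zero so quickly that the integral of $\|b\|^2$ outside $[0,1]$ is at most $\eta$. Then
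\begin{equation}\label{star}
\int_{-\infty}^0|bv|^2ds\le\eta\|v\|^2\quad(v\in X_+),\qquad\int_0^\infty|bv|^2ds\le(1-\eta)\|v\|^2\quad(v\in X_-).
\end{equation}
By Lemma 2, $b$ is the line data of a global eigenfunction (\ref{psi}), and $M=\int b^\dagger b\,ds$. Set
\begin{equation}\label{Lam}
\Lambda=J-\int_{-\infty}^0b^\dagger b\,ds .
\end{equation}
By (\ref{star}), $\Lambda$ is admissible. By (U), $\psi=\psi^B$ on $B$. The potentials $\Lambda+\Omega$ and $J+\Omega^B$ agree at $z^0$ by (\ref{mass}), and hence throughout $B$. In view of (\ref{local}), the solution (\ref{sol}) equals $\tilde q$ on $B$. This proves Theorem 2.

\medskip
\emph{Proof of the Corollary.} By Theorem 2, it suffices to find any globally smooth solution with the required values at $t=0$. In case (b), translate the nonzero profile with its group velocity.

In case (a), cut off the $Q_j$ outside the given region, and let $H$ bound the resulting data. A smooth solution of a semilinear symmetric hyperbolic system exists locally and continues as long as it stays bounded \cite{Rauch}. We obtain a bound by the standard device of integrating the Manley--Rowe relations over characteristic triangles. The argument does not use $\mathbf V_3=0$, so we may relabel the waves to have $\epsilon_1=\epsilon_2=-\epsilon_3$.

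Fix $(x,y,t)$ with $t>0$, and consider the triangle of points
\begin{equation*}
(x,y,t)-r(\mathbf V_1,1)-s(\mathbf V_3,1),\qquad r,s\ge0,\quad r+s\le t .
\end{equation*}
On it, (\ref{3w}) gives $\partial_r|q_1|^2+\partial_s|q_3|^2=0$. The side $r+s=t$ lies in the initial plane. Integrating over the triangle gives $\int_0^t|q_1|^2ds\le2tH^2$ on the side $r=0$, which is the backward characteristic of the third wave. The same bound holds for $q_2$.

The third equation and the Cauchy--Schwarz inequality now give $|q_3|\le H+2tH^2$. Gronwall's inequality then bounds $q_1$ and $q_2$ on finite time intervals. Negative times are treated in the same way. $\square$

\subsection{Proof of Theorem 3}
If $\Re\zeta>0$, then $1/\zeta$ and $1/(\zeta+\ii)$ also have positive real parts. So $Y$ decays exponentially as $s\to-\infty$ on every positive line. The argument leading to (\ref{mass}) shows that $W$ is a nonnegative potential for $(Y,\psi)$, and that it can be computed by integrating from $-\infty$ along any positive line.

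Let $\mathbf Y(s)$ be the line data of $Y$. Suppose that $\mathbf Yv=0$ on an interval for a constant vector $v$. By analyticity this holds on the whole line. By (U), $Yv=0$ on $\mathbb R^3$, so $v=0$. Hence $D>0$ everywhere. Lemma 1(a) shows that
\begin{equation*}
\beta^{\mathrm b}_{ij}=\beta^0_{ij}-Y_iD^{-1}Y_j^\dagger
\end{equation*}
is a smooth global solution, and it corresponds to (\ref{qb}).

\emph{Part (a).} Define
\begin{equation*}
h=D^{-1}W_{Y\psi},\qquad\psi^{\mathrm b}=\psi-Yh,\qquad\Omega^{\mathrm b}=\Omega-W_{\psi Y}D^{-1}W_{Y\psi}.
\end{equation*}
Differentiation gives $\partial_jh=D^{-1}Y_j^\dagger\psi^{\mathrm b}_j$. It follows that $\psi^{\mathrm b}$ is an eigenfunction of $\beta^{\mathrm b}$ with potential $\Omega^{\mathrm b}$.

This potential is a Schur complement of the nonnegative operator $(\Pi\oplus0)+W$, so $0\le\Omega^{\mathrm b}\le\Omega\le M$. The estimate (\ref{coer}) then gives $\|(\Lambda+\Omega^{\mathrm b})^{-1}\|\le1/\eta$. Thus $(\Pi\oplus\Lambda)+W$ is invertible, and Lemma 1(a) gives a smooth global solution. By block elimination, it is
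\begin{equation}\label{schur}
\beta_{ij}=\beta^{\mathrm b}_{ij}-\psi^{\mathrm b}_i(\Lambda+\Omega^{\mathrm b})^{-1}(\psi_j^{\mathrm b})^\dagger .
\end{equation}

It remains to estimate $Yh$. For a unit vector $v\in\mathbb C^n$, let $g(s)\in\mathbb C^3$ have the components $Y_j(z+s\one)D(z)^{-1/2}v$. Since $W_{YY}\le D$, we have $\int_{-\infty}^0|g|^2ds\le1$. For all $z$ and $v$, the function $g$ lies in one fixed finite-dimensional space of exponential polynomials that decay as $s\to-\infty$. All norms on that space are equivalent, so
\begin{equation*}
|g(0)|+\int_{-\infty}^0(1+|s|)^{1/3}|g(s)|\,ds\lesssim1 .
\end{equation*}
Lemma 3 gives $\|\psi_j(z+s\one)\|\lesssim(1+|z|)^{-1/3}(1+|s|)^{1/3}$. Therefore
\begin{equation*}
\|Y_jD^{-1/2}\|\lesssim1,\qquad\|D^{-1/2}W_{Y\psi}\|\lesssim(1+|z|)^{-1/3}.
\end{equation*}
Hence $\|\psi^{\mathrm b}_j\|\lesssim(1+|z|)^{-1/3}$, and (\ref{schur}) proves (a).

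\emph{Part (b).} Apply Lemma 5 to the given local solution and $\beta'=\beta^{\mathrm b}$. As before, extend the line data on the diagonal to a compactly supported $b$ that satisfies (\ref{star}). To realize $b$ as the line data of some $\psi^{\mathrm b}$, we first make it orthogonal to the columns of $Z=\mathbf YD^{-1}$.

These columns are independent on every interval. Indeed, if $Zv=0$ on an interval, then $\frac{d}{ds}(D^{-1}v)=-Z^\dagger Zv=0$ there. So $D^{-1}v$ is a constant vector annihilated by $\mathbf Y$, and $v=0$.

We can therefore choose smooth $3\times n$ matrices $g_+$ and $g_-$, supported in $(2,3)$ and $(-3,-2)$ respectively, with $\int Z^\dagger g_\pm\,ds=I$. Let $P_\pm$ be the orthogonal projections onto $X_\pm$, and replace $b$ by
\begin{equation*}
b-g_+\left(\int Z^\dagger b\,ds\right)P_+-g_-\left(\int Z^\dagger b\,ds\right)P_- .
\end{equation*}
Now $\int Z^\dagger b\,ds=0$, and $b$ is unchanged on $[0,1]$. The bounds (\ref{star}) still hold, because $bP_+$ was changed only at positive $s$ and $bP_-$ only at negative $s$.

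The function $\tilde h(s)=\int_{-\infty}^sZ^\dagger b\,ds'$ has compact support. By Lemma 2, there is a density whose eigenfunction $\psi$ has the line data $b+\mathbf Y\tilde h$. Along the line,
\begin{equation*}
\frac{d}{ds}W_{Y\psi}=\mathbf Y^\dagger b+\mathbf Y^\dagger\mathbf Y\tilde h=\frac d{ds}(D\tilde h).
\end{equation*}
Both $W_{Y\psi}$ and $\tilde h$ vanish for large negative $s$, so $h=\tilde h$ on the line. Thus $\psi^{\mathrm b}$ has the line data $b$, and $\Omega^{\mathrm b}=\int_{-\infty}^sb^\dagger b\,ds'$ there. For large positive $s$ we have $h=0$ and $\Omega^{\mathrm b}=\Omega=M$. Hence $M=\int b^\dagger b\,ds$.

Define $\Lambda$ by (\ref{Lam}). It is admissible by (\ref{star}). As in the proof of Theorem 2, property (U) shows that $\psi^{\mathrm b}$ and $\Lambda+\Omega^{\mathrm b}$ coincide on the box with the data in (\ref{local}). So (\ref{schur}) equals the given solution there, and Theorem 3 is proved.

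\section{Summary and Discussion}
The (2+1)-dimensional three-wave system has fully localized rogue waves on all the constant backgrounds (\ref{bg}), and on the lump and dark-soliton backgrounds (\ref{qb}). They are smooth, reach any height, and differ from the background by $O(R^{-2/3})$. Every smooth solution on a characteristic box is the core of one of them. Consequently, the values of a solution on such a box say nothing about whether it returns to a background, or about which background that is.

Unlike the solutions of \cite{YY}, these waves are given by integrals, and our construction of a general core uses an operator of infinite rank. We have not determined whether a nontrivial rational solution can be fully localized. We have also shown only that the exponent $2/3$ is optimal for the family as a whole. The fastest decay that an individual rogue wave can have remains an open question.

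\end{document}
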